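\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Conditions}[theorem]{Conditions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Umbilic estimates independent of the degree]{Umbilic estimates for fully nonlinear curvature flows which are independent of the degree of the speed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sufficiently pinched convex hypersurfaces are known to shrink to round points under flows by high powers of curvature, but the pinching which is required degenerates as the power grows. We prove an umbilic estimate which does not degenerate. One fixed $C^2$-neighbourhood of the sphere is contracted to round points by all symmetric speeds whose level sets have controlled curvature near the umbilic ray and whose growth exponent is at least some $\alpha>\frac{n}{n+2}$, subject to a one-sided bound for the second derivative along that ray. No homogeneity, concavity or upper bound on the growth is assumed, and the threshold $\frac n{n+2}$ is sharp. For functions of the $k$-th mean curvature, $1\le k\le n-1$, no curvature pinching is needed: it is enough that the ratio of circumradius to inradius be at most $1+\delta(n,\alpha)$.
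\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

A basic question about a contracting curvature flow is whether it makes convex hypersurfaces round. Huisken \cite{Hu84} showed that the mean curvature flow does, by means of an \emph{umbilic estimate}: the ratio of the principal curvatures tends to one wherever the curvature becomes large. Such estimates are now available for large classes of one-homogeneous speeds \cite{An94,An07,An10}, and Langford and McCoy \cite{LM} have shown that they can be localized in space.

Much less is known when the speed is not one-homogeneous. Arbitrary strictly convex initial data can be treated for some special speeds. These include the powers greater than $\frac1{n+2}$ of the Gauss curvature \cite{AGN,BCD}, the speeds $H^\gamma$, $1\le\gamma\le5$, for surfaces \cite{Sch06}, and, by recent work of Luo, Wei, Zhang and Zhou \cite{LWZZ}, the elementary symmetric polynomials. In general, one assumes that the initial hypersurface is pinched. Results of this kind were obtained by Chow \cite{Ch85}, Schulze \cite{Sch06} and Alessandroni--Sinestrari \cite{AS10} for powers of the Gauss, mean and scalar curvatures, by Andrews--McCoy \cite{AM12} for all speeds which are homogeneous of degree $\gamma>1$, and by McCoy \cite{Mc} for certain non-homogeneous speeds $\Phi(f)$.

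These pinched results rest on a preserved cone of curvatures, and that cone closes up on the umbilic ray as the degree grows. For surfaces, for instance, the pinching ratios which are shown to be preserved in \cite{An10} are those up to $1+\frac{2}{\gamma-1}$. For the same reason, superlinear speeds are treated in \cite{Mc} (in higher dimensions and without symmetry) under the condition $y|\Phi''(y)|\le c\,\Phi'(y)$, which excludes $e^H-1$.

We will show that the basin of attraction of the sphere does not close up. Theorem \ref{thm:general} is an umbilic estimate whose hypothesis and conclusion involve only a \emph{lower} bound for the degree of the speed. It applies, with the same constants, to all the powers $f^\gamma$, $\gamma\geq1$, of a given one-homogeneous speed $f$, and to speeds of exponential or faster growth. It needs neither homogeneity nor concavity, and it extends to sublinear speeds down to the sharp degree $\frac n{n+2}$. Theorem \ref{thm:sigmak} shows that, for functions of the $k$-th mean curvature, $k<n$, the basin even contains all smooth, strictly convex hypersurfaces in a fixed Hausdorff neighbourhood of the sphere. In particular, the pinching constants in the convergence theorems of \cite{Sch06,AS10} can be chosen independently of the power. We do not settle whether such flows make \emph{every} convex hypersurface round.

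The difficulty is that these flows are not uniformly parabolic, uniformly in the speed, on any neighbourhood of the sphere. Under the flow by $H^\gamma$, two points whose mean curvatures differ by the factor $1+\delta$ have speeds which differ by the factor $(1+\delta)^\gamma$. Parts of the hypersurface may therefore be almost at rest while others move, and the linearized equation gives no useful approximation. We use neither a preserved cone nor a lower bound for the normalized speed. Instead, two maximum principle arguments bound the curvature in terms of the \emph{gradient} of the support function, and an integral estimate, which uses the speed only through its monotonicity properties, makes that gradient decay.

The article is organized as follows. Section \ref{S:prelim} introduces the class of speeds and collects the evolution equations, the reflection principle, two covariance inequalities and a continuation criterion. General speeds are treated in Section \ref{S:general}, and functions of the $k$-th mean curvature in Section \ref{S:sigmak}. In Section \ref{S:sharp} we comment on the hypotheses.

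\section{Preliminaries}\label{S:prelim}

\subsection{Admissible flow speeds}

Let $n\ge2$. We study closed, strictly convex hypersurfaces $M_t=X(M^n,t)\subset\R^{n+1}$, with outward unit normal $\nu$ and principal curvatures $0<\kappa_1\le\dots\le\kappa_n$, which evolve by
\begin{equation}\label{eq:flow}
\partial_tX=-F\nu\,,\qquad F=\Phi\big(f(\kappa_1,\dots,\kappa_n)\big)\,.
\end{equation}
A smooth symmetric function of $n$ variables will also be regarded as a smooth $O(n)$-invariant function of symmetric matrices, and dots will denote derivatives with respect to the matrix variable. Given $\alpha>\frac n{n+2}$ and $\Lambda\ge1$, we call the speed \emph{$(\alpha,\Lambda)$-admissible} if it satisfies the following conditions.

\begin{Conditions}\label{conds}\mbox{}
\begin{enumerate}[(i)]
\item $f$ is smooth, positive and symmetric on the cone $\{0<\kappa_n<(1+\Lambda^{-1})\kappa_1\}$, where it satisfies $f(y,\dots,y)=y$ and $|\ddot f(V,V)|\le\Lambda\kappa_1^{-1}|V|^2$.
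\item $\Phi:(0,\infty)\to(0,\infty)$ is smooth and $y\Phi'(y)\ge\alpha\Phi(y)$.
\item $y\Phi''(y)\ge-\Lambda\Phi'(y)$.
\end{enumerate}
\end{Conditions}

Thus $\Phi(y)$ is the speed of a sphere of curvature $y$, while $f$ describes the level sets of the speed. We do not require $f$ to be homogeneous. If it is one-homogeneous, smooth and symmetric near the umbilic ray, and $f(1,\dots,1)=1$, then (i) holds for some $\Lambda$. Conditions (ii) and (iii) hold for $\Phi(y)=y^\gamma$ whenever $\gamma\ge\alpha$. They also hold, with $\alpha=1$, for every smooth, positive, convex $\Phi$ with $\Phi(0+)=0$. Note that $\alpha>\frac12$.

It will be convenient to use the radii of curvature. Set
\[
\rho(r):=f(r^{-1})^{-1}\,,\qquad\Psi(x):=\Phi(x^{-1})\,,\qquad b:=-\Psi'(\rho)\,,
\]
so that $F=\Psi(\rho)$. Conditions (ii) and (iii) imply that
\begin{equation}\label{eq:Psi}
b\rho\ge\alpha F\,,\qquad x\mapsto x^\alpha\Psi(x)\ \text{is non-increasing}\,,\qquad\rho\Psi''(\rho)\ge-\Lambda b\,.
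\end{equation}
For $R>0$, let $\rho_R(B):=R^{-1}\rho(RB)$. Then $\rho_R(xI)=x$, and hence $\dot\rho_R(I)=\frac1nI$ by symmetry. Condition (i) is scale invariant. So there are $\eta>0$ and $C<\infty$, depending only on $n$ and $\Lambda$, such that
\begin{equation}\label{eq:rho}
\tfrac12\le\rho_R\le2\,,\quad\tfrac1{2n}I\le\dot\rho_R\le I\,,\quad|\ddot\rho_R|\le C\quad\text{and}\quad\big|\rho_R(B)-\tfrac1n\tr B\big|\le C|B-I|^2
\end{equation}
for every $R$, on the convex set $\{(1-\eta)I\le B\le(1+\eta)I\}$. We will decrease $\eta=\eta(n,\Lambda)$ twice, in the proofs of Lemmas \ref{lem:continuation} and \ref{lem:radii}.

\subsection{The support function}

Let $s(\cdot,t):S^n\to\R$ be the support function of $M_t$. We write $g$ and $\nabla$ for the round metric and its connection, $\av{\cdot}$ for the average over $S^n$, and $\|v\|_q:=\av{|v|^q}^{1/q}$. The tensor $r:=\nabla^2s+sg$ has eigenvalues $\kappa_i^{-1}$, its derivative $\nabla r$ is totally symmetric, and \eqref{eq:flow} is equivalent to $\partial_ts=-\Psi(\rho(r))$. We measure the size of $M_t$ by half of its mean width,
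\[
R(t):=\av{s}=\tfrac1n\av{\tr r}\,,\qquad R_0:=R(0)\,.
\]
Neither $r$ nor $R$ depends on the choice of origin.

Set $a^{ij}:=b\dot\rho^{ij}$ and $L:=a^{ij}\nabla_i\nabla_j$. The matrix $a$ commutes with $r$. Differentiating the equation and using
\[
a^{ij}\nabla_k\nabla_lr_{ij}=Lr_{kl}+a^{ij}r_{ij}\,g_{kl}-(\tr a)r_{kl}
\]
gives the standard identities
\begin{align}
(\partial_t-L)s&=-F-a^{ij}\nabla_i\nabla_js\,,\label{eq:s}\\
(\partial_t-L)|\nabla s|^2&=2a(\nabla s,\nabla s)-2a^{ij}\nabla_i\nabla_ks\,\nabla_j\nabla_ks\,,\label{eq:grad}\\
(\partial_t-L)\log F&=\tr a+a(\nabla\log F,\nabla\log F)\,,\label{eq:F}\\
(\partial_t-L)r_{kl}&=(a^{ij}r_{ij}-F)g_{kl}-(\tr a)r_{kl}+b\,\ddot\rho(\nabla_kr,\nabla_lr)-\Psi''\nabla_k\rho\nabla_l\rho\,.\label{eq:r}
\end{align}
As long as $a>0$, the minimum of $F$ is non-decreasing by \eqref{eq:F}. Since $R'=-\av F$, such a solution exists only for a finite time.

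\subsection{The reflection principle of Chow and Gulliver}

For $v:S^n\to\R$, let $\Lip v$ denote the Lipschitz constant with respect to the Euclidean distance $|z-z'|$. Then
\[
\sup|\nabla v|\le\Lip v\le\tfrac\pi2\sup|\nabla v|\,,\qquad|v-\av v|\le2\Lip v\,,\qquad\Lip(p\cdot z)=|p|\,.
\]
We will say that a solution is \emph{almost umbilic} if
\begin{equation}\label{eq:almost}
(1-\eta)Rg\le r\le(1+\eta)Rg
\end{equation}
at all points and times. The following lemma is due to Chow and Gulliver \cite{CG96}.

\begin{lemma}\label{lem:reflection}
Suppose that the solution is almost umbilic, or that $\rho$ is defined with $\dot\rho>0$ on all positive definite matrices. Then $t\mapsto\Lip(s(\cdot,t)-p\cdot z)$ is non-increasing for every $p\in\R^{n+1}$.
\end{lemma}

\begin{proof}
We may take $p=0$. Let $\ell:=\Lip s(\cdot,t_0)$. For a unit vector $e$, the function
\[
s^e(z,t):=s(z-2(z\cdot e)e,t)+2\ell\,z\cdot e
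\]
is the support function of a reflected and translated solution. It agrees with $s$ on the boundary of the hemisphere $\{z\cdot e\ge0\}$, and $s\le s^e$ on this hemisphere at time $t_0$. Under either hypothesis, the equation is parabolic along the segment joining the two tensors of radii. So $s^e-s$ satisfies a linear parabolic equation, and $s\le s^e$ on the hemisphere for $t\ge t_0$. Given $z\ne z'$, the choice $e=(z-z')/|z-z'|$ yields $s(z,t)-s(z',t)\le\ell|z-z'|$.
\end{proof}

\subsection{Two covariance inequalities}

The next lemma will take the place of uniform parabolicity in our integral estimate.

\begin{lemma}\label{lem:cov}
Let $\varrho$ and $G>0$ be continuous functions on $S^n$ with $|\varrho-1|\le\omega<1$ and $\av G=1$. Suppose that $\varrho^\alpha G$ is a non-increasing function of $\varrho$. Then $D:=\av\varrho-\av{\varrho\,G}$ satisfies
\[
D\ge\frac{\alpha(1-\omega)^\alpha}{(1+\omega)^{\alpha+1}}\,\|\varrho-\av\varrho\|_2^2\qquad\text{and}\qquad D\ge\frac14\,\|\varrho-\av\varrho\|_1\,\|G-1\|_1\,.
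\]
\end{lemma}

\begin{proof}
Chebyshev's inequality for the oppositely ordered functions $\varrho$ and $\varrho^\alpha G$, with weight $\varrho^{-\alpha}$, gives $\av{\varrho G}\av{\varrho^{-\alpha}}\le\av{\varrho^{1-\alpha}}$. Hence
\[
\av{\varrho^{-\alpha}}D\ge\av\varrho\av{\varrho^{-\alpha}}-\av{\varrho^{1-\alpha}}\,.
\]
The right hand side is half of the average of $(\varrho(z)-\varrho(z'))(\varrho(z')^{-\alpha}-\varrho(z)^{-\alpha})$ over pairs $(z,z')$. The first inequality now follows from the mean value theorem.

For the second, let $P$ be the normalized measure, $U_x:=\{\varrho>x\}$ and $V_y:=\{G<y\}$. Since $G$ is a non-increasing function of $\varrho$, one of these two sets contains the other. By Hoeffding's identity (the layer cake formula for a covariance),
\begin{align*}
D&=\iint\big(\min\{P(U_x),P(V_y)\}-P(U_x)P(V_y)\big)\,dx\,dy\\
&\ge\int P(U_x)(1-P(U_x))\,dx\int P(V_y)(1-P(V_y))\,dy\,.
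\end{align*}
The first factor is half of the average of $|\varrho(z)-\varrho(z')|$, so it is at least $\frac12\|\varrho-\av\varrho\|_1$. In the same way, the second is at least $\frac12\|G-1\|_1$.
\end{proof}

\subsection{A continuation criterion}

As observed by Andrews and McCoy \cite[Sections 7 and 8]{AM12}, regularity near the umbilic ray needs no concavity. The estimates in the following proof do depend on $\Phi$ and $f$, but we use them only qualitatively.

\begin{lemma}\label{lem:continuation}
If $\eta=\eta(n,\Lambda)$ is small enough, then a smooth, almost umbilic solution on $[0,t_1)$ with $\inf R>0$ extends smoothly beyond $t_1$.
\end{lemma}

\begin{proof}
The eigenvalues of $r$ stay in a compact set on which the equation is smooth and uniformly parabolic. Since $(\partial_t-L)F=(\tr a)F$, the Krylov--Safonov estimate gives a uniform H\"older bound for $F$, and hence for $b$, on $[t_1/2,t_1)$. Moreover, $|\dot\rho-\frac1nI|\le C\eta$. So on parabolic cylinders of some small, fixed size, in normal coordinates and after multiplying time by a constant, the leading coefficients of $L$ are within $C\eta$ of $\delta^{ij}$. The derivative $v$ of $s$ along a Killing field of $S^n$ is bounded in $C^1$ and satisfies $(\partial_t-L)v=(\tr a)v$. For small $\eta$, the parabolic Cordes--Nirenberg estimate (\cite[Lemma 12.13]{Lie}; see \cite[Theorem 7.3]{AM12}) therefore bounds $\nabla v$ in a parabolic H\"older norm. Thus $r$ is uniformly H\"older continuous. Schauder estimates now bound all derivatives of $s$, and short time existence gives the claim.
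\end{proof}

\section{Pinched hypersurfaces evolving by general speeds}\label{S:general}

In the following estimate, the constant $\delta$ depends on the speed only through $\alpha$ and $\Lambda$.

\begin{theorem}[Umbilic estimate --- general speeds]\label{thm:general}
Given $n\ge2$, $\alpha>\frac n{n+2}$, $\Lambda\ge1$, $\sigma\in\left(0,\frac{n+2}{n}\alpha-1\right)$ and $\varepsilon>0$, there exists $\delta=\delta(n,\alpha,\Lambda,\sigma,\varepsilon)>0$ with the following property. Let $F$ be any $(\alpha,\Lambda)$-admissible speed and $M_0$ any smooth, closed, strictly convex hypersurface with
\begin{equation}\label{eq:pinched}
\max_{M_0}\kappa_n\le(1+\delta)\min_{M_0}\kappa_1\,.
\end{equation}
Then \eqref{eq:flow} has a smooth, strictly convex solution $\{M_t\}_{t\in[0,T)}$, $T<\infty$, which shrinks to a point $p$ as $t\to T$ and satisfies, at all points and times,
\begin{equation}\label{eq:main}
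\left|\frac{|X-p|}{R}-1\right|\le\varepsilon\left(\frac R{R_0}\right)^{\sigma}\quad\text{and}\quad|R\kappa_i-1|\le\varepsilon\left(\frac R{R_0}\right)^{\frac{2\sigma}3},\quad i=1,\dots,n\,.
\end{equation}
In particular, $R^{-1}(M_t-p)$ converges to the unit sphere in $C^2$. If $f$ is one-homogeneous and $\Phi$ is a power, then the convergence is smooth.
\end{theorem}

We refer to \eqref{eq:main} as an umbilic estimate since, for $\varepsilon\le\frac12$, it gives
\[
\kappa_n-\kappa_1\le C(n,\sigma)\,\varepsilon\,(R_0H)^{-\frac{2\sigma}3}H\,.
\]
In this section, $C$ denotes constants which depend only on $n$, $\alpha$, $\Lambda$ and $\sigma$.

\subsection{The normalized flow}

We use the mean width both to rescale and to measure time. Set
\[
\tau:=\log\frac{R_0}R\,,\qquad\varphi:=\frac sR-1\,,\qquad W:=\nabla^2\varphi\,,\qquad B:=\frac rR=W+(1+\varphi)g
\]
and
\[
\varrho:=\frac\rho R=\rho_R(B)\,,\qquad G:=\frac F{\av F}\,,\qquad\beta:=\frac{Rb}{\av F}\,,\qquad\hat a:=\beta\dot\rho\,,\qquad\LL:=\hat a^{ij}\nabla_i\nabla_j\,.
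\]
Then $\av\varphi=0$ and $\partial_\tau=\frac{R}{\av F}\partial_t$. The flow equation and \eqref{eq:s}--\eqref{eq:r} give
\begin{align}
\partial_\tau\varphi&=1+\varphi-G\,,\label{eq:nphi}\\
(\partial_\tau-\LL)|\nabla\varphi|^2&=2|\nabla\varphi|^2+2\hat a(\nabla\varphi,\nabla\varphi)-2\hat a^{ij}W_{ik}W_{jk}\,,\label{eq:ngrad}\\
(\partial_\tau-\LL)\log F&=\tr\hat a+\hat a(\nabla\log F,\nabla\log F)\,,\label{eq:nF}\\
(\partial_\tau-\LL)W&=W+2\hat a^{ij}W_{ij}\,g-(\tr\hat a)W+Q\,,\label{eq:nW}
\end{align}
where $Q_{kl}:=\beta\ddot\rho_R(\nabla_kB,\nabla_lB)-\av F^{-1}R^2\Psi''\,\nabla_k\varrho\nabla_l\varrho$. For an almost umbilic solution, \eqref{eq:Psi} and \eqref{eq:rho} imply
\begin{equation}\label{eq:structure}
\tfrac\beta{2n}g\le\hat a\le\beta g\,,\qquad G\le4\beta\,,\qquad Q(e,e)\le C(n,\Lambda)\,\beta\,|\nabla_eB|^2\,.
\end{equation}
We have no upper bound for $\beta$, and no positive lower bound.

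The theorem will follow from a continuity argument. Define
\[
d(\tau):=\min_{q\in\R^{n+1}}\Lip\big(\varphi(\cdot,\tau)-q\cdot z\big)\qquad\text{and}\qquad m(\tau):=m_0e^{-\sigma\tau}\,.
\]
The function $d$ is continuous and does not depend on the choice of origin.

\begin{proposition}\label{prop:bootstrap}
Let $m_0$ be sufficiently small in terms of $n$, $\alpha$, $\Lambda$ and $\sigma$, and let $\delta$ be sufficiently small in terms of these and $m_0$. If \eqref{eq:pinched} holds, and if on $[0,\tau_*]$ the solution is almost umbilic and $d\le m$, then
\[
|B-g|\le Cm^{\frac23}\qquad\text{and}\qquad d\le\tfrac12m\qquad\text{on }[0,\tau_*]\,.
\]
\end{proposition}

We assume these hypotheses until the proposition has been proved. First we fix the origin. Let $\lambda(\tau,p):=\Lip(s-p\cdot z)$ at time $\tau$, and let $p_\tau$ minimize $\lambda(\tau,\cdot)$, so that $\lambda(\tau,p_\tau)=Rd\le Rm$. For $\tau\le\tau_*$, Lemma \ref{lem:reflection} gives
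\[
|p_\tau-p_{\tau_*}|\le\lambda(\tau_*,p_\tau)+\lambda(\tau_*,p_{\tau_*})\le2\lambda(\tau_*,p_\tau)\le2\lambda(\tau,p_\tau)\,.
\]
Hence $\lambda(\tau,p_{\tau_*})\le3\lambda(\tau,p_\tau)$. Taking $p_{\tau_*}$ as the origin, we obtain
\begin{equation}\label{eq:C1}
|\nabla\varphi|\le3m\qquad\text{and}\qquad|\varphi|\le6m\qquad\text{on }[0,\tau_*]\,.
\end{equation}
Since $R$ is the average of the radii, \eqref{eq:pinched} implies
\begin{equation}\label{eq:initial}
(1-\delta)g\le B\le(1+\delta)g\qquad\text{at }\tau=0\,.
\end{equation}
We always take $\delta\le m_0<1$.

\subsection{An upper bound for the radii of curvature}

The barrier in the next lemma has two non-constant terms. The term $|\nabla\varphi|^2$, familiar from Pogorelov's second derivative estimates, is effective where $\beta$ is not small. The term $\varphi$ is effective where $\beta$ is small, since there the hypersurface lags behind its mean motion.

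\begin{lemma}\label{lem:radii}
$W\le Cm\,g$ on $[0,\tau_*]$.
\end{lemma}

\begin{proof}
Let $K\ge20$ be a constant to be chosen, and set $A:=6(1+\sigma)K$. We require $6Am_0\le1$ and $K^2m_0\le1$. By \eqref{eq:C1}, the function
\[
\psi:=m(K+A\varphi)-\frac{|\nabla\varphi|^2}m
\]
satisfies $\frac12Km\le\psi\le2Km$. By \eqref{eq:C1} and \eqref{eq:initial}, $W\le7mg$ at $\tau=0$, so the tensor $P:=\psi g-W$ is initially positive definite. Suppose that it first acquires a null vector at $(z_0,\tau_0)$. Choose an orthonormal basis there which diagonalizes $W$, and hence also $B$ and $\hat a$, such that $e_1,\dots,e_j$ span the kernel of $P$.

We use the refined form of the tensor maximum principle (cf.\ \cite[Theorem 3.2]{An07} and \cite[Lemma 5]{BCD}). Extend vectors by parallel transport along the geodesic $x\mapsto\exp_{z_0}(xe_k)$. For $v\in\ker P$, the function $P(v,v)$ has a minimum at $x=0$, so $\nabla_kP$ vanishes on $\ker P\times\ker P$. Expanding $P(e_1+xv,e_1+xv)\ge0$ to second order in $x$ and optimizing over all $v$ gives
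\[
\nabla_k\nabla_kP_{11}\ge2\sum_{l>j}\frac{(\nabla_kP_{1l})^2}{P_{ll}}\,.
\]
For $l>j$ we have $P_{ll}=B_{11}-B_{ll}\le2\eta$ and $\nabla_kP_{1l}=-\nabla_kB_{1l}=-\nabla_1B_{kl}$. Since also $\partial_\tau P_{11}\le0$, we find that
\begin{equation}\label{eq:touch}
(\partial_\tau-\LL)\psi\le\big((\partial_\tau-\LL)W\big)_{11}-\frac\beta{2n\eta}\sum_k\sum_{l>j}(\nabla_1B_{kl})^2\,.
\end{equation}
For $k,l\le j$ we have $\nabla_1B_{kl}=\nabla_1(\psi+\varphi)\,\delta_{kl}$, and
\[
|\nabla_1(\psi+\varphi)|=\left|Am-2m^{-1}\psi+1\right||\nabla_1\varphi|\le CKm\,.
\]
Therefore $|\nabla_1B|^2\le2\sum_k\sum_{l>j}(\nabla_1B_{kl})^2+CK^2m^2$. If $\eta=\eta(n,\Lambda)$ is small enough, then \eqref{eq:nW}, \eqref{eq:structure}, \eqref{eq:touch} and $K^2m\le1$ yield
\begin{equation}\label{eq:upper}
(\partial_\tau-\LL)\psi\le2Km+C\beta\big(|W|+m\big)\,.
\end{equation}

On the other hand, by \eqref{eq:nphi} and \eqref{eq:ngrad},
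\begin{align*}
(\partial_\tau-\LL)\psi={}&-\sigma m(K+A\varphi)+Am\big(1+\varphi-G-\hat a^{ij}W_{ij}\big)\\
&-\frac1m\Big((2+\sigma)|\nabla\varphi|^2+2\hat a(\nabla\varphi,\nabla\varphi)-2\hat a^{ij}W_{ik}W_{jk}\Big)\\
\ge{}&m\left(\frac A2-2\sigma K-9(2+\sigma)\right)+\beta\left(\frac{|W|^2}{nm}-4Am-C|W|-Cm\right),
\end{align*}
where we used $1+\varphi\ge\frac12$, $G\le4\beta$ and $Am\le1$. Set $y:=|W|/m$, so that $y\ge K/2$. Comparing with \eqref{eq:upper}, we obtain
\[
\big((1+\sigma)K-9(2+\sigma)\big)+\beta\left(\frac{y^2}n-24(1+\sigma)K-Cy-C\right)\le0\,,
\]
where $C$ does not depend on $K$. Both brackets are positive if $K=K(n,\alpha,\Lambda,\sigma)$ is large. This contradiction shows that $W<\psi g\le2Kmg$.
\end{proof}

\subsection{A lower bound for the radii of curvature}

Next we compare $F$ with the speed of a slightly smaller sphere. This need not bound the normalized speed $G$, but it does bound the curvature.

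\begin{lemma}\label{lem:speed}
$|B-g|\le Cm^{\frac23}$ on $[0,\tau_*]$.
\end{lemma}

\begin{proof}
Set $\xi:=m^{2/3}$. For a constant $N\ge1$ to be chosen, consider
\[
Y:=\log\frac F{\Psi((1-\xi)R)}+N\left(\frac{|\nabla\varphi|^2}{\xi^2}-9\xi\right).
\]
By \eqref{eq:C1}, the second term lies in $[-9N\xi,0]$. We take $m_0$ small enough, depending on $N$, that $N\xi$ is as small as is needed below. Initially $\varrho\ge1-\delta>1-\xi$, so $Y<0$.

Suppose that $Y$ first vanishes at $(z_0,\tau_0)$. At this point $F\ge\Psi((1-\xi)R)$, so $\varrho\le1-\xi$. The least eigenvalue of $B$ is at most $\varrho$, and hence
\[
|W|\ge\xi-6m\ge\tfrac12\xi\,.
\]
Since $z_0$ maximizes $Y(\cdot,\tau_0)$, we also have $F\ge e^{-9N\xi}\max F(\cdot,\tau_0)$. Thus $G\ge\frac12$, and so $\beta\ge\frac18$ at this point. Moreover, $\nabla\log F=-2N\xi^{-2}W(\nabla\varphi)$. As $m^2=\xi^3$, this gives
\[
\hat a(\nabla\log F,\nabla\log F)\le36N\xi\cdot\beta N\frac{|W|^2}{\xi^2}\le\frac{\beta N}{2n}\frac{|W|^2}{\xi^2}\,.
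\]
For small $m_0$, the radius $(1-\xi)R$ decreases with $\tau$, so $\Psi((1-\xi)R)$ increases. Using \eqref{eq:ngrad}, \eqref{eq:nF} and $\beta\geq\frac18$, we conclude that
\[
0\le(\partial_\tau-\LL)Y\le n\beta+CN\xi(1+\beta)-\frac{\beta N}{2n}\frac{|W|^2}{\xi^2}\le\beta\left(n+1-\frac N{8n}\right).
\]
This is false for $N=8n(n+2)$.

Hence $F\le e^{9N\xi}\Psi((1-\xi)R)$ everywhere, and \eqref{eq:Psi} gives
\[
\varrho\ge(1-\xi)e^{-9N\xi/\alpha}\ge1-C\xi\,.
\]
By Lemma \ref{lem:radii} and \eqref{eq:C1}, $B\le xg$ with $x=1+Cm\le1+\eta$. Integrating $\dot\rho_R\ge\frac1{2n}I$ along the segment from $B$ to $xg$, we find that $\tr(xg-B)\le2n(x-\varrho)\le C\xi$. Since $xg-B\ge0$, the claim follows.
\end{proof}

\subsection{An integral estimate}

Consider
\[
\mu:=\tfrac1n\tr B-1=\tfrac1n(\Delta\varphi+n\varphi)\qquad\text{and}\qquad\EE:=\av{|\nabla\varphi|^2-n\varphi^2}=-n\av{\varphi\mu}\,.
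\]
Note that $\av\mu=0$. Write $\varphi=q\cdot z+\varphi^\perp$, where $\varphi^\perp$ is orthogonal to the constant and linear functions. The eigenvalues of $-\Delta-n$ on such functions are at least $n+2$, so
\begin{equation}\label{eq:gap}
(n+2)\|\varphi^\perp\|_2^2\le\EE\le\frac{n^2}{n+2}\|\mu\|_2^2\,.
\end{equation}

\begin{lemma}[$L^2$-estimate]\label{lem:L2}
Let $\theta\in(0,1)$. If $m_0$ is small enough, depending also on $\theta$, and $\delta$ is small enough, then $\EE<\theta^2m^2$ on $[0,\tau_*]$.
\end{lemma}

\begin{proof}
By \eqref{eq:initial} and \eqref{eq:gap}, $\EE(0)\le n\delta^2$, so the inequality holds initially. Suppose that $\EE=\theta^2m^2$ at some first time. At that time $\EE'\ge-2\sigma\EE$, and \eqref{eq:C1} gives
\[
\|\mu\|_2\ge\|\mu\|_1\ge\frac{\EE}{n\sup|\varphi|}\ge\frac{\theta^2m}{6n}\,.
\]
Below, $o(1)$ denotes quantities which tend to zero with $m_0$, at a rate depending only on $n$, $\alpha$, $\Lambda$, $\sigma$ and $\theta$.

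Let $e:=\mu-(\varrho-1)$. By \eqref{eq:rho} and Lemma \ref{lem:speed},
\[
\sup|e|\le Cm^{\frac43}=o(1)\|\mu\|_1\,.
\]
Since $\varrho-\av\varrho=\mu-(e-\av e)$, it follows that $\|\varrho-\av\varrho\|_i\ge(1-o(1))\|\mu\|_i$ for $i=1,2$. By \eqref{eq:Psi} and Lemma \ref{lem:speed}, we may apply Lemma \ref{lem:cov} with $\omega=o(1)$. Its two inequalities give
\[
D\ge(\alpha-o(1))\|\mu\|_2^2\qquad\text{and}\qquad|\av{e(G-1)}|\le\frac{4\sup|e|}{\|\varrho-\av\varrho\|_1}\,D=o(1)D\,.
\]
Thus
\[
\av{\mu G}=\av{\mu(G-1)}=-D+\av{e(G-1)}\le-(\alpha-o(1))\|\mu\|_2^2\,.
\]
By \eqref{eq:nphi} and \eqref{eq:gap},
\[
\EE'=-2n\av{\mu\,\partial_\tau\varphi}=2\EE+2n\av{\mu G}\le-2\left(\frac{n+2}n\alpha-1-o(1)\right)\EE\,.
\]
For small $m_0$ the right hand side is less than $-2\sigma\EE$, which is a contradiction.
\end{proof}

\subsection{Proof of the umbilic estimate for general speeds}

\begin{proof}[Proof of Proposition \ref{prop:bootstrap}]
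The first claim is Lemma \ref{lem:speed}. For the second, \eqref{eq:C1} shows that the linear part of $\varphi$ has $|q|\le Cm$. So \eqref{eq:C1}, \eqref{eq:gap} and Lemmas \ref{lem:radii} and \ref{lem:L2} give
\[
|\nabla\varphi^\perp|\le Cm\,,\qquad\nabla^2\varphi^\perp\le Cm\,g\,,\qquad\|\varphi^\perp\|_2\le\theta m\,,
\]
where $C$ does not depend on $\theta$. The first and last of these imply $\sup|\varphi^\perp|\le C\theta^{\frac2{n+2}}m$. From any point, follow the geodesic in the direction of $-\nabla\varphi^\perp$ for a distance $x=\theta^{\frac1{n+2}}$. Taylor's formula and the upper bound for the Hessian yield
\[
|\nabla\varphi^\perp|\le\frac2x\sup|\varphi^\perp|+Cmx\le C\theta^{\frac1{n+2}}m\,.
\]
Since $d\le\frac\pi2\sup|\nabla\varphi^\perp|$, we obtain $d\le\frac12m$ by choosing first $\theta$, then $m_0$, and then $\delta$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
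By \eqref{eq:rho} and \eqref{eq:initial}, the equation is parabolic at $M_0$, so a smooth solution exists for a short time. At $\tau=0$ we have $|(\Delta+n)\varphi^\perp|\le n\delta$, and elliptic estimates give $d(0)\le C\delta$. Thus, for small $\delta$, both \eqref{eq:almost} and $d\le m$ hold strictly at $\tau=0$. Choose $m_0$ so small that $Cm_0^{2/3}\le\frac12\eta$ in Proposition \ref{prop:bootstrap}. By that proposition and continuity, both inequalities persist as long as the solution exists, and so do the conclusions of the proposition.

The maximal time $T$ is finite, and $R\to0$ as $t\to T$ by Lemma \ref{lem:continuation}. The convex bodies bounded by the $M_t$ are nested and lie in the balls of radius $2R$ about $p_\tau$. They therefore shrink to a point $p$, and $p_\tau\to p$. Letting $\tau_*\to\infty$ shows that \eqref{eq:C1} holds at all times with $p$ as the origin. So $M_t$ lies between the spheres of radii $(1\pm6m)R$ about $p$. Together with $|B-g|\le Cm^{2/3}$, this gives \eqref{eq:main} once $m_0$ is small in terms of $\varepsilon$.

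Finally, suppose that $f$ is one-homogeneous and $\Phi$ is a power. Then the equation is invariant under parabolic rescaling, so the estimates in the proof of Lemma \ref{lem:continuation} hold uniformly at all scales. All derivatives of $\varphi$ are thus bounded, and the convergence is smooth by interpolation.
\end{proof}

\section{Hypersurfaces evolving by functions of the $k$-th mean curvature}\label{S:sigmak}

Let $E_k:=\binom nk^{-1}\sum_{i_1<\dots<i_k}\kappa_{i_1}\cdots\kappa_{i_k}$. For speeds which are functions of $E_k$, the curvature hypothesis \eqref{eq:pinched} can be replaced by closeness to a sphere in the Hausdorff distance.

\begin{theorem}[Umbilic estimate --- functions of $E_k$]\label{thm:sigmak}
Given $n\ge2$, $\alpha>\frac n{n+2}$, $\sigma\in\left(0,\frac{n+2}n\alpha-1\right)$ and $\varepsilon>0$, there exists $\delta_0=\delta_0(n,\alpha,\sigma,\varepsilon)>0$ with the following property. Let $F=\Phi(E_k^{1/k})$, where $1\le k\le n-1$ and $\Phi:(0,\infty)\to(0,\infty)$ is smooth with
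\[
y\Phi'\ge\alpha\Phi\qquad\text{and}\qquad y\Phi''\ge-\Phi'\,.
\]
Let $M_0$ be any smooth, closed, strictly convex hypersurface whose circumradius is at most $1+\delta_0$ times its inradius. Then the solution to \eqref{eq:flow} remains smooth and strictly convex until it shrinks to a point. From the time at which $R$ equals half the inradius of $M_0$, it satisfies the conclusions of Theorem \ref{thm:general}, with that time as the initial time.
\end{theorem}

The ratio of circumradius to inradius of a closed convex hypersurface tends to one as $\max(\kappa_n/\kappa_1)$ tends to one \cite[Section 3, Remark 1]{AM12}. We therefore obtain the following consequence.

\begin{corollary}
There exists $\delta=\delta(n)>0$ such that every smooth, closed, strictly convex hypersurface which satisfies $\kappa_n\le(1+\delta)\kappa_1$ at each point shrinks smoothly to a round point under each of the flows by $E_k^\gamma$, $1\le k\le n-1$, $\gamma\ge\frac1k$. The same holds, with convergence in $C^2$, for the flow by $\Phi(H)$, where $\Phi$ is any smooth, positive, convex function with $\Phi(0+)=0$.
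\end{corollary}

We will use the following inequality of Luo, Wei, Zhang and Zhou.

\begin{proposition}[{\cite[Proposition 3.1]{LWZZ}}]\label{prop:LWZZ}
Let $1\le k\le n-1$, and set $S(r):=E_k(r^{-1})$ for positive definite $r$. Every totally symmetric three-tensor $V$ satisfies (summing over repeated indices)
\[
\ddot S^{ij,pq}V_{lij}V_{lpq}\ge-\frac2{\tr r}\,\dot S^{ij}V_{ipp}V_{jqq}+\frac1S\sum_l\big(\dot S^{ij}V_{lij}\big)^2\,.
\]
\end{proposition}

\subsection{Two differential inequalities}

Here $f=E_k^{1/k}$ and $\rho=S^{-1/k}$. It is well known that both functions are one-homogeneous, strictly increasing and concave on the positive cone (see \cite{An07}). Writing $\dot\rho^i$ and $\dot f^i$ for the derivatives with respect to the eigenvalues, we therefore have
\begin{equation}\label{eq:concave}
\sum_i\dot\rho^ir_i=\rho\,,\qquad\TT:=\sum_i\dot\rho^i\ge1\,,\qquad\dot f^1\ge\frac1n\,,\qquad\rho\le(\det r)^{\frac1n}\le\frac1n\tr r\,.
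\end{equation}
The last statement is Maclaurin's inequality. The third holds because $\dot f^1$, which corresponds to the least curvature, is the largest of the $\dot f^i$, and $\sum_i\dot f^i\ge1$.

The hypotheses are invariant under dilation, so we may assume that the unit sphere about the origin is an insphere of $M_0$. The centre of the circumsphere is then within distance $\delta_0$ of the origin, so $1\le s\le|X|\le1+2\delta_0$ initially. As $|\nabla s|^2=|X|^2-s^2$, Lemma \ref{lem:reflection} gives
\[
w:=|\nabla s|^2\le\ell^2\qquad\text{and}\qquad|s-R|\le2\ell
\]
at all times, where $\ell:=5\sqrt{\delta_0}$. We consider only times at which $R\ge\frac12$, so we may assume that $\frac14\le s\le2$. Fix a small $\zeta>0$. We take $\ell$ small in terms of $n$, $\alpha$ and $\zeta$. In this section, $C$ depends only on $n$ and $\alpha$.

\begin{lemma}\label{lem:harmonic}
The function $h:=n/\tr r$ satisfies $(\partial_t-L)h\ge0$.
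\end{lemma}

\begin{proof}
Write $F=\chi(S)$, so that $a=-\chi'\dot S$. The condition $y\Phi''\ge-\Phi'$ is equivalent to $S\chi''+\chi'\ge0$. The last two terms of \eqref{eq:r} have trace
\[
-\chi'\sum_l\ddot S(\nabla_lr,\nabla_lr)-\chi''|\nabla S|^2\le-\frac2{\tr r}\,a(\nabla\tr r,\nabla\tr r)\,,
\]
by Proposition \ref{prop:LWZZ}. The remaining terms have trace $n(b\rho-F)-b\TT\tr r$, which is negative by \eqref{eq:concave}. The claim follows from the chain rule.
\end{proof}

\begin{lemma}\label{lem:gain}
Set $\WW:=\sum_i\dot\rho^i(r_i-s)^2$. At any point where $h\le(1-\zeta)/s$ or $\rho\le(1-\zeta)s$,
\[
\TT+\rho\le C\zeta^{-2}\WW\qquad\text{and}\qquad(\partial_t-L)w\le-b\WW\,.
\]
\end{lemma}

\begin{proof}
In the first case, the largest radius $r_1=\kappa_1^{-1}$ satisfies $r_1\ge h^{-1}$, so $s\le(1-\zeta)r_1$ and
\[
\WW\ge\zeta^2\dot\rho^1r_1^2=\zeta^2\rho^2\dot f^1\ge\tfrac1n\zeta^2\rho^2\,.
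\]
In the second case, the Cauchy--Schwarz inequality gives $\TT\WW\ge(s\TT-\rho)^2\ge\zeta^2s^2\TT^2$, so $\WW\ge\zeta^2\rho^2$. Thus $\rho^2\le n\zeta^{-2}\WW$ in both cases. Next,
\[
s^2\TT\le\WW+2s\rho\le\WW+2\rho^2+\tfrac12s^2\TT\qquad\text{and}\qquad\rho\le\TT+\rho^2\,,
\]
which proves the first claim. By \eqref{eq:grad}, $(\partial_t-L)w\le2b(\ell^2\TT-\WW)$, and the second claim follows for small $\ell$.
\end{proof}

\subsection{Proof of the umbilic estimate for functions of $E_k$}

We show that \eqref{eq:pinched} holds by the time $R=\frac12$.

\subsubsection*{A lower bound for $h$}
Consider
\[
Z:=h-4(1-\zeta)(1-s)+N_1(\ell^2-w)\,.
\]
Initially $Z>0$, since $s\ge1$. At a first zero of $Z$ we would have $h\le4(1-\zeta)(1-s)\le(1-\zeta)/s$, so Lemma \ref{lem:gain} would apply. By \eqref{eq:Psi} and \eqref{eq:s},
\[
(\partial_t-L)s=-F-b\rho+b\TT s\ge-3b\rho\,.
\]
Together with Lemma \ref{lem:harmonic}, this gives $0\ge(\partial_t-L)Z\ge b(N_1\WW-12\rho)$ at such a point. This is false if $N_1$ is a large multiple of $\zeta^{-2}$. Hence
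\begin{equation}\label{eq:hlower}
h\ge4(1-\zeta)(1-s)-N_1\ell^2\,.
\end{equation}

\subsubsection*{An upper bound for $F$}
Set $\rho_*:=\frac12-\zeta$. Given $t_1>0$ with $R(t_1)\ge\frac12$, consider a point at which $Y:=\log(tF)+N_2w$ attains its maximum over $S^n\times(0,t_1]$. If $\rho>(1-\zeta)s$ there, then $\rho\ge\rho_*$ for small $\ell$, and so $tF\le t_1\Psi(\rho_*)$.

Otherwise Lemma \ref{lem:gain} applies. Since $\nabla\log F=-N_2\nabla w$, we have $a(\nabla\log F,\nabla\log F)\le4N_2^2\ell^2b\WW$. By \eqref{eq:F} and \eqref{eq:Psi},
\[
0\le(\partial_t-L)Y\le\frac1t+b\big(\TT+4N_2^2\ell^2\WW-N_2\WW\big)\le\frac1t-4b\rho\le\frac1t-2F\,,
\]
provided that $N_2$ is a large multiple of $\zeta^{-2}$ and $8N_2\ell^2\le1$. So in this case $tF\le\frac12$. Altogether,
\begin{equation}\label{eq:Fupper}
F(\cdot,t_1)\le e^{N_2\ell^2}\max\left\{\frac1{2t_1},\Psi(\rho_*)\right\}.
\end{equation}

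\subsubsection*{Existence until $R=\frac12$}
By Lemma \ref{lem:harmonic}, $\max\tr r$ is non-increasing. By \eqref{eq:Psi} and \eqref{eq:Fupper}, $\rho$ has a positive lower bound while $R\ge\frac12$, and then so does $\det r$, by \eqref{eq:concave}. The radii thus remain in a compact subset of the positive cone. Furthermore, $F$ is a convex function of $r$, since $-\log\rho$ is convex and $x\mapsto\Phi(e^x)$ is increasing and convex. By the Evans--Krylov and Schauder estimates \cite{Lie}, the solution remains smooth and strictly convex up to a time $t_*$ at which $R=\frac12$.

\subsubsection*{Pinching at time $t_*$}
At a spatial minimum of $s$ we have $r\ge sg$, and hence $F\le\Psi(s)$. So $\min s$ decreases at rate at most $\Psi(\frac12)$ while it exceeds $\frac12$. It starts at $1$ and is at most $\frac12$ at time $t_*$. Therefore
\[
\frac1{2t_*}\le\Psi\left(\tfrac12\right)\le\Psi(\rho_*)\,.
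\]
Now \eqref{eq:Psi} and \eqref{eq:Fupper} give $\rho\ge e^{-N_2\ell^2/\alpha}\rho_*$ at time $t_*$. Combining this with \eqref{eq:concave}, \eqref{eq:hlower} and $s\le\frac12+2\ell$, we find, for small $\ell$, that
\[
\frac{1-3\zeta}2\le(\det r)^{\frac1n}\le\frac1n\tr r\le\frac1{2(1-2\zeta)}\qquad\text{on }M_{t_*}\,.
\]
By compactness and the equality case of the arithmetic-geometric mean inequality, these bounds force all of the radii to be as close to $\frac12$ as we wish when $\zeta$ is small. The speed is $(\alpha,\Lambda)$-admissible with $\Lambda=\Lambda(n)$. We may thus choose $\zeta=\zeta(n,\alpha,\sigma,\varepsilon)$, and then $\delta_0$, so that Theorem \ref{thm:general} applies to $M_{t_*}$. This completes the proof of Theorem \ref{thm:sigmak}.\hfill$\Box$

\section{Remarks on the hypotheses}\label{S:sharp}

The condition $\alpha>\frac n{n+2}$ in Theorem \ref{thm:general} cannot be weakened. Indeed, $f=E_n^{1/n}$ and $\Phi(y)=y^{n/(n+2)}$ give the affine normal flow, under which every ellipsoid shrinks homothetically \cite{An96}. The range of $\sigma$ is the one predicted by linear theory: for the speed $f^\alpha$, the linearization of \eqref{eq:nphi} at the sphere is
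\[
\partial_\tau\varphi=\varphi+\tfrac\alpha n(\Delta+n)\varphi\,,
\]
under which the second spherical harmonics decay at the rate $\frac{n+2}n\alpha-1$. We make no claim that the factor $\frac23$ in \eqref{eq:main} is optimal.

The hypothesis \eqref{eq:pinched} compares curvatures at different points. For a single homogeneous speed, it is therefore of a more restrictive form than the pointwise pinching assumed in \cite{AM12}; what is gained is a constant which is independent of the degree. Theorem \ref{thm:sigmak} removes this distinction for functions of $E_k$. We do not know how far that theorem extends to other speeds.

Finally, the proof of Lemma \ref{lem:L2} uses the spectral gap of the sphere, and the fact that $\rho$ agrees to first order with the mean radius of curvature along the umbilic ray. It therefore gives no information about hypersurfaces which are far from round.

\begin{thebibliography}{99}

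\bibitem{AS10} R.~Alessandroni and C.~Sinestrari, \emph{Evolution of hypersurfaces by powers of the scalar curvature}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 541--571.

\bibitem{An94} B.~Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem{An96} B.~Andrews, \emph{Contraction of convex hypersurfaces by their affine normal}, J. Differential Geom. \textbf{43} (1996), 207--230.

\bibitem{An07} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{An10} B.~Andrews, \emph{Moving surfaces by non-concave curvature functions}, Calc. Var. Partial Differential Equations \textbf{39} (2010), 649--657.

\bibitem{AGN} B.~Andrews, P.~Guan and L.~Ni, \emph{Flow by powers of the Gauss curvature}, Adv. Math. \textbf{299} (2016), 174--201.

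\bibitem{AM12} B.~Andrews and J.~McCoy, \emph{Convex hypersurfaces with pinched principal curvatures and flow of convex hypersurfaces by high powers of curvature}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3427--3447. Numbering as in arXiv:0910.0376.

\bibitem{BCD} S.~Brendle, K.~Choi and P.~Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem{Ch85} B.~Chow, \emph{Deforming convex hypersurfaces by the $n$th root of the Gaussian curvature}, J. Differential Geom. \textbf{22} (1985), 117--138.

\bibitem{CG96} B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 249--264.

\bibitem{Hu84} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

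\bibitem{LM} M.~Langford and J.~McCoy, \emph{Local umbilic, convexity and cylindrical estimates for fully nonlinear curvature flows}, arXiv preprint, 2025.

\bibitem{Lie} G.~M.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LWZZ} T.~Luo, Y.~Wei, R.~Zhang and R.~Zhou, \emph{Entropy and round-point convergence for the $\sigma_k$-curvature flow}, arXiv:2611.03249.

\bibitem{Mc} J.~McCoy, \emph{Contraction of convex hypersurfaces by nonhomogeneous functions of curvature}, arXiv:2005.09326.

\bibitem{Sch06} F.~Schulze, \emph{Convexity estimates for flows by powers of the mean curvature} (with an appendix by O.~Schn\"urer and F.~Schulze), Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006), 261--277.

\end{thebibliography}

\end{document}
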